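# Inflation, a standard thermal history and dark energy from a solvable $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $R+\alpha R^n-\beta R^{2-n}$ model joins inflation to a de Sitter vacuum, but it fails local tests of gravity. We show that it has a second problem, shared by every model with $R\ge0$: if inflation leaves only subdominant radiation, the expansion at nucleosynthesis is far too fast. We then construct a convex $f(R)$ with $f(0)=0$ which fits the CMB, is screened in the Galaxy and has de Sitter space as a global attractor. In suitable variables its Friedmann equation is exactly that of $\Lambda$CDM with dark radiation. If massive particles carry a fraction $\Omega$ of the energy when inflation ends at Hubble rate $H_e$, and decay at a rate $\Gamma$, we prove that Newton's constant and the Hubble rate differ from their standard values by $O[(\Gamma/\Omega^2H_e)^{1/3}]$ at all times after the decay. The constants are explicit, and the threshold $\Gamma\sim\Omega^2H_e$ is sharp.

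## 1 Introduction

The Universe has accelerated twice, and $f(R)$ gravity can describe both periods with one scalar degree of freedom, the scalaron [1,2]. Artymowski and Lalak [3] proposed $f=R+\alpha R^n-\beta R^{2-n}$ for this purpose. Their model has $f(0)=0$, is free of ghosts and tachyons, and has a single vacuum, of positive energy. Yashiki, Sakai and Saito [4] later showed that Solar System tests require $2-n<10^{-10}$, which reduces its last term to a cosmological constant.

The best understood alternative is the $gR^2$-AB model of Appleby, Battye and Starobinsky [5]. It passes local tests [4], but its de Sitter state is a false vacuum above Minkowski space. Its evolution after inflation has been studied with fast-roll approximations and with numerical integration at a reduced hierarchy of scales [5,6]. The motion of the scalaron in the hot plasma of $R^2$-corrected models has been followed numerically for sample initial values [7]. Recent unified models fit late-time data well, but their integration starts from assumed $\Lambda$CDM initial conditions [8]. We know of no unified model for which the solution that leaves inflation has been proved to have the standard Newton constant and expansion rate from nucleosynthesis onwards.

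This paper gives such a model, with bounds that hold at the physical hierarchy of scales and use no averaging or adiabatic approximation. It needs a long-lived massive particle. We show that a source of this kind cannot be avoided in any convex model with $f(0)=0$ and a unique de Sitter vacuum, unless reheating is almost instantaneous.

Several ingredients are known. Our low-curvature branch, $f=-R+cR^{4/3}$, is one of the integrable dust cosmologies found by Paliathanasis [9]. Variables like ours are used for conformally coupled scalars [10]. Matter is known to drive scalar-tensor theories towards General Relativity (GR) [11], and reheating by heavy relics is familiar from quintessential inflation [12]. What is new is the joining of the integrable branch to an inflationary wall at its de Sitter point, the control of the whole subsequent history, and the matching obstruction.

We set $8\pi G=1$ and write $x_\pm=\max(\pm x,0)$. Section 2 derives the obstruction. Section 3 introduces the model and checks inflation and viability. Section 4 proves the main result, and Section 5 concludes.

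## 2 The $R+\alpha R^n-\beta R^{2-n}$ model after inflation

Let $\varphi=F=df/dR$ and $U=(RF-f)/2$, so that $R=2U_\varphi$. The Einstein frame potential is $V=U/\varphi^2$. We consider expanding flat FRW space-times with conserved matter satisfying $0\le P\le\rho/3$. Dots and primes denote derivatives with respect to Jordan frame cosmic time $t$ and conformal time $\eta$. With
$$u=a\varphi,\qquad Q=\rho a^4,\qquad g=(\rho-3P)a^3,$$
the field equations [2] become
$$3a'u'=Q+a^4U,\qquad 6a''=a^3R,\qquad 3u''=g+a^3(4U-\varphi U_\varphi),\qquad Q'=ga'. \tag{2.1}$$
Since $0\le ga\le Q$, the quantity $Q$ never decreases and $Q/a$ never increases.

We call the first downward crossing of $\varphi=1$ after inflation the *exit*, and set $t=\eta=0$, $a=1$ there. A subscript $e$ marks values at the exit. We define
$$\Lambda=U(1),\qquad \Omega=\frac{g_e}{3H_e^2},\qquad H_1=\Omega^2H_e. \tag{2.2}$$
For a mixture of dust and radiation, $\Omega$ is the initial dust fraction.

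The model of [3] has $R>0$ whenever $F>0$. So does every convex model with $f(0)=0$ whose only vacuum is de Sitter space. Indeed, if $F(0)>0$, Minkowski space is a second vacuum, while if $F(0)\le0$, then $F>0$ forces $R>0$. Non-negative curvature has two consequences.

**a) Radiation alone is not enough.** If $R\ge0$, then $a''\ge0$, so $a'\ge H_e$. Hence at all later times
$$\frac{3H^2}{\rho}\ge\frac{3H_e^2}{Q}. \tag{2.3}$$
Also $U\le\Lambda$ for $\varphi\le1$. Until $\varphi$ returns to 1, Eq. (2.1) therefore gives $du/da\le(Q+\Lambda a^4)/3H_e^2$. The right-hand side is non-decreasing, so
$$\varphi\le\frac1a+\Big(1-\frac1a\Big)\frac{Q+\Lambda a^4}{3H_e^2}. \tag{2.4}$$

Standard nucleosynthesis thus requires $Q$ to grow from $\rho_e$ to about $3H_e^2$. For pure radiation $Q$ is constant. The Standard Model mass thresholds before nucleosynthesis multiply it only by $(106.75/10.75)^{1/3}\simeq2.15$. If $\rho_e\ll H_e^2$, the expansion is therefore much too fast, and the scalaron runs to $\varphi\ll1$. It does not oscillate about its minimum and stay there through the radiation era, as assumed in [3].

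**b) Massive particles must live long enough.** Suppose in addition that $R\le4\Lambda$ for $\varphi\le1$, as in our model below. Integrating $a'a''\le\frac23\Lambda a^3a'$ gives, until the first return,
$$a'^2\le H_e^2+\tfrac13\Lambda a^4. \tag{2.5}$$
While $\Lambda a^4\le9H_e^2$, this implies $a\dot a\le2H_e$ and so $a-1\le2\sqrt{H_et}$. If $g\le g_ee^{-\Gamma t}$, an integration by parts gives
$$Q-\rho_e=\int g\,da\le g_e\Gamma\int_0^\infty2\sqrt{H_et}\;e^{-\Gamma t}dt=3H_e^2\sqrt{\frac{\pi H_1}{\Gamma}}. \tag{2.6}$$
For $\Gamma\gg H_1$ and $\rho_e\ll H_e^2$, Eq. (2.4) then forbids a return before $H$ has fallen to the dark energy scale. Section 4 shows that $\Gamma\ll H_1$ is sufficient.

## 3 The $-R+cR^{4/3}$ model with an inflationary wall

For any $f(R)$ let us define
$$p=\frac{\varphi+1}2,\quad q=\frac{\varphi-1}2,\quad b=ap,\quad X=aq,\quad s=\frac Xb,\quad U=p^4\,[\Lambda+W(s)].$$
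Then $a=b-X$, $u=b+X$ and $1-s=1/p$. Equations (2.1) read
$$3b'^2=3X'^2+b^4(\Lambda+W)+Q, \tag{3.1}$$
$$6X''=g-b^3W_s,\qquad 6b''=g+b^3(4\Lambda+4W-sW_s). \tag{3.2}$$
Introduce the scalaron energy
$$\mathcal E=3X'^2+b^4W-gX.$$
Using $Q=ga+3Pa^4$ and (3.2), one finds
$$3b'^2=\Lambda b^4+gb+3Pa^4+\mathcal E, \tag{3.3}$$
$$\mathcal E'=b^3b'(4W-sW_s)-g'X. \tag{3.4}$$

For dust and radiation, $g$ and $3Pa^4$ are constant. Wherever $sW_s=4W$, the energy $\mathcal E$ is constant too. Equation (3.3) is then exactly the $\Lambda$CDM equation for the scale factor $b$, with $\mathcal E$ as dark radiation.

The condition $sW_s=4W$ for $\varphi<1$ means $U=\Lambda p^4+Aq^4$. Continuing this expression to $R=0$ gives $Aq^3=-\Lambda p^3$, and so $f(0)=-2\Lambda p^3$. This vanishes only if $p=0$, which forces $A=0$. The absence of a bare cosmological constant therefore fixes the branch. Above $\varphi=1$ we add a wall:
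$$\boxed{\,U(\varphi)=\Lambda\Big(\frac{\varphi+1}{2}\Big)^4+\frac34M^2(\varphi-1)_+^2\Big(\frac{\varphi+1}{2}\Big)^{\varepsilon}\,} \tag{3.5}$$
with $0\le\varepsilon\le1$ and $0<\Lambda\ll M^2$. Equivalently, $W=3M^2s_+^2(1-s)^{2-\varepsilon}$.

The Lagrangian follows from $R=2U_\varphi$ and $f=R\varphi-2U$:
$$f=-R+\frac32R\Big(\frac R{4\Lambda}\Big)^{1/3}\quad(0\le R\le4\Lambda),$$
$$f\simeq R-2\Lambda+\frac{(R-4\Lambda)^2}{6M^2}\quad(4\Lambda\le R\ll M^2).$$
The function $F$ is continuous, and $dF/dR$ has a finite jump at $R=4\Lambda$. The field equations are locally Lipschitz, so their solutions are unique.

We shall also need the force function
$$\mathcal G(\varphi):=2\varphi^3V_\varphi=4\Lambda p^3q+3M^2p^\varepsilon q_+\Big(2+\frac{\varepsilon\varphi q_+}{p}\Big). \tag{3.6}$$
It has the sign of $\varphi-1$ and is non-decreasing for $\varphi\ge1/2$. For $\varphi\ge1$ it satisfies $\mathcal G\ge3M^2(\varphi-1)$.

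### 3.1 The primordial perturbations

For $1\ll\varphi\ll M/\sqrt\Lambda$, the slope of the potential is $\lambda:=d\ln V/d\ln\varphi\simeq\varepsilon+2/\varphi$. The number of e-folds is $N\simeq\frac32\int d\ln\varphi/\lambda\simeq\frac3{2\varepsilon}\ln(1+\varepsilon\varphi/2)$. At leading order in slow roll,
$$\lambda=\frac{\varepsilon}{1-e^{-2\varepsilon N/3}},\qquad r=\frac{16}3\lambda^2,\qquad n_s=1-\frac43(\lambda-\varepsilon)-\frac23\lambda^2.$$
These are the known predictions of $R+\alpha R^n$ inflation [3,13], with $\varepsilon=(2-n)/(n-1)$.

For $N=52$ and $\varepsilon=0.02$ one obtains $n_s\simeq0.972$ and $r\simeq0.009$. This agrees with the ACT combination $n_s=0.9743\pm0.0034$ [14] and with $r<0.036$ [15]. The choice $\varepsilon=0.01$ gives $n_s\simeq0.967$.

For $\varepsilon=0.02$ the scalar amplitude fixes $M\simeq1.8\times10^{-5}\simeq4\times10^{13}$ GeV. For the $R^2$ wall, Ref. [6] finds $H_e\simeq0.26M$, so we take $H_e\simeq10^{13}$ GeV.

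### 3.2 Viability of the dark energy

We go through the usual requirements [2].

**1) No ghost.** Since $U>0$, the first of Eqs. (2.1) shows that $a'$ and $u'$ never vanish. Both stay positive, so $\varphi=u/a>0$.

**2) No tachyon.** Both terms of (3.5) are convex. Hence $dF/dR=1/(2U_{\varphi\varphi})$ is positive and finite for all $\varphi>0$.

**3) Local gravity.** In the static weak-field limit, $3\nabla^2\varphi=\mathcal G(\varphi)-\rho$. Consider a galaxy of radius $\ell$ with $\rho_0\le\rho\le\rho_{\max}$, and a solution with $\varphi\ge1/2$. Let its boundary values lie in $[1-\delta,1]$, where $\delta\le\rho_0\ell^2/36\le1/2$.

As a function of the distance $d$ from the centre, define
$$\psi=1-\frac{\rho_0\,(d-\ell/2)_+^2\,(d+\ell)}{18\,d}.$$
Then $3\nabla^2\psi\ge-\rho_0\ge\mathcal G(\psi)-\rho$ and $\psi(\ell)=1-\rho_0\ell^2/36$, so $\psi$ is a subsolution. The constant $1+\rho_{\max}/3M^2$ is a supersolution. Because $\mathcal G$ is monotonic, the maximum principle gives
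$$0\le\varphi-1\le\frac{\rho_{\max}}{3M^2}\qquad\text{for } d\le\ell/2. \tag{3.7}$$

This is chameleon screening [16]. The bound on the fifth-force potential is below $10^{-67}$ even if $\rho_{\max}$ is the nuclear density. For $\ell=20$ kpc and $\rho_0=10^{-25}\,\mathrm{g/cm^3}$, the hypothesis is $\delta\lesssim2\times10^{-8}$. We check this against the cosmological value of $\varphi$ in Section 4.2.

**4) A global de Sitter attractor.** We use the standard monotonicity argument [17]. By (3.6), $V$ has a single critical point, the minimum $V(1)=\Lambda$. It diverges as $\varphi\to0$ and as $\varphi\to\infty$. In the Einstein frame, with $\Phi=\sqrt{3/2}\ln\varphi$ and time $\tilde t$,
$$3\tilde H^2=\tfrac12\Phi_{\tilde t}^2+V+\tilde\rho,\qquad \tilde H_{\tilde t}=-\tfrac12\big(\Phi_{\tilde t}^2+\tilde\rho+\tilde P\big),\qquad \Phi_{\tilde t\tilde t}+3\tilde H\Phi_{\tilde t}+V_\Phi=\frac{\tilde\rho-3\tilde P}{\sqrt6}.$$
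Thus $\tilde H$ decreases and stays above $\sqrt{\Lambda/3}$. It follows that $\Phi$, $\Phi_{\tilde t}$ and $\tilde\rho$ are bounded. The solution exists for all future time in both frames, with bounded curvature.

The function $\Phi_{\tilde t}^2+\tilde\rho$ is integrable and has a bounded derivative, so it tends to zero. Then $V$ converges. So does $\Phi$, because each level set of $V$ has at most two points. The field equation forces $V_\Phi=0$ at the limit. Hence every expanding solution has $\varphi\to1$ and $H\to\sqrt{\Lambda/3}$.

Inflation also has an exit. In vacuum, $\ddot\varphi+3H\dot\varphi+\mathcal G/3=0$, and at late times $H^2$ and $|\dot H|$ are much smaller than $M^2$. Sturm's comparison theorem, applied to $a^{3/2}(\varphi-1)$, shows that $\varphi-1$ cannot stay positive. The crossing is transversal by uniqueness, so it persists when a small amount of matter is added.

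## 4 Analytic study of the evolution after inflation

The mechanism is simplest for constant $g$ and a rigid wall, $M\to\infty$. By (3.2), $X$ moves like a ball under constant gravity, reflected at $X=0$. Between the bounces at $\eta_j$ and $\eta_{j+1}$,
$$X=-\frac g{12}(\eta-\eta_j)(\eta_{j+1}-\eta),\qquad \eta_{j+1}-\eta_j=\frac{4\sqrt{3\mathcal E}}{g}.$$
The bounces are periodic in conformal time through the radiation, matter and dark energy eras. Meanwhile $b$ solves the $\Lambda$CDM equation (3.3). The amplitude of $X$ is fixed, so $\varphi-1=2X/a$ decays as $1/a$.

We now allow finite $M$, decays and mass thresholds. Let $g$ be positive and locally absolutely continuous. The only further information we need about the matter is the total upward variation of $\ln g$:
$$\kappa(\eta)=\exp\int_0^\eta\Big(\frac{g'}g\Big)_+d\eta,\qquad K=\sup_\eta\kappa .$$
Any mixture of radiation, stable dust and dust decaying into radiation has $K=1$. Let
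$$\Delta(t)=\frac{KH_e^2}{Q(t)},\qquad H_{\rm GR}^2=\frac{\rho+\Lambda}3.$$

**Main result.** *In the model (3.5), suppose that*
$$\rho_e+\Lambda\le H_e^2,\qquad \Lambda\le\tfrac34H_1^2,\qquad \theta:=K^{7/2}H_1/M\le10^{-2}.$$
*Then the following hold for all $t\ge0$.*

*(i) The dark radiation in (3.3) obeys $|\mathcal E|\le\frac32KH_e^2$. If $g$ is constant, then $\mathcal E_e\le\mathcal E\le(1+85\theta)\mathcal E_e$.*

*(ii) The scalaron and the Hubble rate obey*
$$|\varphi-1|\le5\sqrt\Delta,\qquad 1-\varphi\le\frac{3\rho\,\Delta}{\rho-3P},\qquad \Big|\frac H{H_{\rm GR}}-1\Big|\le7\sqrt\Delta,$$
*the last whenever $\Delta\le10^{-2}$.*

*(iii) If $g\ge g_ee^{-\Gamma t}$, then $\Delta\le K(\Gamma/H_1)^{2/3}$ for all $t\ge1/\Gamma$.*

### 4.1 Proof

**Preliminaries.** At the exit $a'=H_e$ and $u'=(\rho_e+\Lambda)/3H_e\le H_e/3$. Therefore
$$\tfrac13H_e\le-X'_e\le\tfrac12H_e,\qquad \tfrac13H_e^2\le\mathcal E_e\le\tfrac34H_e^2. \tag{4.1}$$

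For $0\le s\le1/4$ we have $W\ge M^2s^2$ and $\frac43W\le sW_s\le2W$. Hence
$$0\le4W-sW_s\le2sW_s. \tag{4.2}$$

Define the non-negative energy
$$E=\mathcal E+gX_+=3X'^2+b^4W+gX_- .$$
The function $\hat g=g/\kappa$ is non-increasing, so $g\le Kg_e$. Where $g'\ge0$ we have
$$-g'X-\frac{g'}g\,\mathcal E=-\frac{g'}g\,(3X'^2+b^4W)\le0.$$
Where $g'<0$ we have $\kappa'=0$. Equations (3.4) and (4.2) then give, as long as $s\le1/4$,
$$(\mathcal E/\kappa)'\le2b^3b'sW_s-\hat g'X_+. \tag{4.3}$$

**Step 1: the first flight.** While $X<0$, the right-hand side of (4.3) vanishes, so $E=\mathcal E\le K\mathcal E_e$. If $X$ never returns to zero, this bound holds forever. Otherwise let $\eta_1$ be the time of the first return.

In flight $X''\le Kg_e/6$, so $\eta_1\ge12|X_e'|/(Kg_e)\ge4/(3K\Omega H_e)$. Since $a'\ge H_e$,
$$b_1=a_1\ge\frac1{K\Omega}. \tag{4.4}$$
Let $h=b'/b^2$. From $b'=a'+X'$, Eq. (2.5) and $|X'|\le\sqrt K H_e/2$, we obtain
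$$h_1\le\frac{3\sqrt KH_e}{2b_1^2}+\sqrt{\frac\Lambda3}\le2K^{5/2}H_1. \tag{4.5}$$

**Step 2: all later bounces.** Put $\bar E=2K\mathcal E_e$. Consider the maximal interval starting at $\eta_1$ on which $E<\bar E$ and $s<1/4$. There $|X'|\le\sqrt{\bar E/3}$, and $M^2b^2X_+^2\le b^4W\le\bar E$. As $b$ increases, (4.1) and (4.4) give
$$X_+\le\frac{\sqrt{\bar E}}{Mb_1},\qquad s\le\frac{\sqrt{\bar E}}{Mb^2}\le\sqrt{\tfrac32}\,\theta<0.013. \tag{4.6}$$
The same two equations give
$$Z:=\frac{g_e\sqrt{\bar E}}{Mb_1}\le3\sqrt6\,K^{3/2}\frac{H_1}M\,\mathcal E_e. \tag{4.7}$$
The last term of (4.3) integrates to at most $Z$, and $gX_+\le KZ$.

It remains to bound the first term of (4.3), which is the work done by the wall. We do not need to resolve individual bounces, because the force of the wall is $b^3W_s=g-6X''\ge0$. By (4.6),
$$\int2b^3b'sW_s\,d\eta\le\frac{2\sqrt{\bar E}}M\int h\,(g-6X'')\,d\eta. \tag{4.8}$$
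Here $\int hg\,d\eta\le Kg_e\int db/b^2\le Kg_e/b_1$.

Next, (3.1) and (3.2) give
$$6b^3h'=gb-4Q-12X'^2-b^4sW_s\le0,$$
since $Q\ge ga\ge\frac34gb$. So $h$ is positive and non-increasing. Integrating by parts,
$$-6\int hX''d\eta=-6[hX']+6\int h'X'd\eta\le12h_1\sqrt{\bar E/3}.$$
By (4.5), the integral (4.8) is at most $2KZ+8\sqrt3\,\bar Eh_1/M\le2KZ+55.5\,\theta\mathcal E_e$.

Collecting the terms and using (4.7),
$$E\le K\big[\mathcal E_e+(2K+2)Z+55.5\,\theta\mathcal E_e\big]\le(1+85\theta)K\mathcal E_e\le1.85K\mathcal E_e.$$
This bound and (4.6) are strictly stronger than the two conditions defining the interval. The interval therefore covers the whole future, and
$$E\le\tfrac32KH_e^2,\qquad s<0.013\qquad\text{for all }t\ge0. \tag{4.9}$$

Since $-KZ\le\mathcal E\le E$ and $KZ\le0.08\,\mathcal E_e$, the first part of (i) follows. For constant $g$ we have $K=1$, and $\mathcal E'\ge0$ by (3.4) and (4.2). This proves the second part.

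**Step 3: Newton's constant and the Hubble rate.** The second inequality in (ii) follows from $1-\varphi\le2X_-/a\le2E/(ga)$.

For the first, (4.9) gives $|X|\le\sqrt{K/2}\,H_e\eta$. At any earlier time, marked by a star, (3.1) and the monotonicity of $Q/a$ give
$$3b_*'^2\ge Q_*\ge\frac{Q\,a_*}a\ge\frac{0.987\,Q\,b_*}a.$$
Hence $\eta=\int db_*/b_*'\le2\sqrt{3ab/(0.987\,Q)}$. Using $p=b/a\le1/0.987$, we obtain
$$|q|=\frac{|X|}a\le\frac{\sqrt{6\Delta}}{0.987}<2.482\sqrt\Delta.$$
This gives $|\varphi-1|\le5\sqrt\Delta$, and also $|p^2-1|\le5\sqrt\Delta$.

For the third, let $B^2=(\Lambda b^4+Q)/3$. By (3.1) and (4.9), both $b'^2-B^2$ and $X'^2$ lie between $0$ and $E/3\le\frac32\Delta B^2$. For $\Delta\le10^{-2}$, therefore,
$$|a'/B-1|\le\tfrac34\Delta+\sqrt{3\Delta/2}\le1.3\sqrt\Delta.$$
The ratio $B/(a^2H_{\rm GR})$ lies between $1$ and $p^2$. Since $H=a'/a^2$, the total relative error is at most $(1+1.3\sqrt\Delta)(1+5\sqrt\Delta)-1\le7\sqrt\Delta$.

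**Step 4: dilution.** We have $3b'^2\ge Q\ge g_ee^{-\Gamma t}a$. With $b'=a\dot b$ and $a<2b$, this gives $6b\dot b^2\ge g_ee^{-\Gamma t}$. Integrating,
$$b^{3/2}\ge\sqrt{\tfrac32g_e}\;\frac{1-e^{-\Gamma t/2}}\Gamma.$$
Evaluate this at the time when $e^{-\Gamma t/2}=3/4$, which is earlier than $1/\Gamma$. Then
$$Q\ge\frac9{16}\,g_e\times0.987\Big(\frac{3g_e}2\Big)^{1/3}(4\Gamma)^{-2/3}>H_e^2\Big(\frac{H_1}\Gamma\Big)^{2/3}.$$
As $Q$ never decreases, (iii) follows. $\blacksquare$

Together with (2.6), this identifies the threshold. A standard history is recovered for $\Gamma\ll\Omega^2H_e$ and is lost for $\Gamma\gg\Omega^2H_e$. No phase of the scalaron has to be tuned.

### 4.2 An example

Take $H_e=10^{13}$ GeV and $\Omega=10^{-11}$, so that $H_1=10^{-9}$ GeV. Appendix A gives a source for this abundance. Take $\Gamma=10^{-21}$ GeV, which reheats the Universe to a few tens of MeV.

The main rise of $g$ then comes from electrons, whose contribution grows like $1/T$ until $T\sim m_e$. This suggests $K\lesssim10^2$, which we use as an estimate. With this value $\theta<10^{-15}$, and $\Delta\le10^{-6}$ after the decay.

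- Throughout nucleosynthesis, the gravitational coupling $1/\varphi$ is standard to $0.5\%$ and $H$ to $0.7\%$.
- Today $Q$ is larger by $\rho/\rho_{\rm rad}\simeq3\times10^3$, so $H$ is standard to about $10^{-4}$.
- Today $1-\varphi\lesssim10^{-9}$, within the screening condition of Section 3.2.

Matching $Q\sim H_e^2(H_1/\Gamma)^{2/3}$ to the present radiation density gives $N\approx56-\frac16\ln(H_1/\Gamma)\approx52$ at $k=0.05\ \mathrm{Mpc}^{-1}$. This is the value used in Section 3.1.

## 5 Conclusions

The model (3.5) keeps the attractive features of $R+\alpha R^n-\beta R^{2-n}$: it is convex, has $f(0)=0$, and has a single vacuum, which supplies the dark energy. It is also screened, and every expanding flat solution ends in that vacuum.

The period between the two accelerations is under analytic control. The energy left in the scalaron behaves as dark radiation, and we have bounded it through an arbitrary number of bounces. Long-lived massive particles bring the field back to $\varphi=1$ and dilute this radiation. Their decay rate must lie below $\Omega^2H_e$, and well below that threshold the departures from GR are explicitly small.

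The result has limits. As in earlier unified models, the value of $\Lambda$ is put in by hand. The late expansion is that of $\Lambda$CDM, so the model would not explain evolving dark energy. The screening bound is static, and the values of $\Omega$ and $K$ in the example are estimates.

The main result also concerns classical homogeneous solutions only. Bounces off a steep wall can excite inhomogeneous scalaron modes [18], and we have not treated their backreaction. Quartic walls are known to moderate this effect [19]. The proof in Section 4.1 uses only $W\ge M^2s^2$ and $\frac43W\le sW_s\le4W$ for $0\le s\le1/4$. It therefore also covers walls with a much smaller $M$ and an added quartic term, provided that $\theta\le10^{-2}$.

## A Production of the massive particles

This appendix gives a leading-order estimate and is not used in the proof. Let a scalar of mass $m\gg M$ have curvature coupling $\xi\gg1$. Its conformal modes have frequency
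$$\omega^2=k^2+m^2a^2+(\xi-\tfrac16)a^2R.$$
Just before the exit, $R\simeq3M^2(\varphi-1)$ and $\varphi'\simeq-H_e$. Just after it, $R$ is negligible. Hence $(\omega^2)'$ jumps by $J\simeq3\xi M^2H_e$.

For $J\ll m^3$, the first-order Bogoliubov coefficient is
$$|\beta_k|\simeq\Big|\int\frac{\omega'}{2\omega}\,e^{-2i\int\omega\,d\eta}\,d\eta\Big|\simeq\frac J{8\omega^3}.$$
Therefore
$$g_e=m^2\int\frac{d^3k}{(2\pi)^3}\frac{|\beta_k|^2}\omega=\frac{J^2}{960\pi^2m^2},\qquad \Omega=\frac{\xi^2M^4}{320\pi^2m^2}.$$
For $\xi=100$ and $m=10M$, one finds $|\beta_k|\lesssim10^{-2}$ and $\Omega\simeq10^{-11}$. The decay rate is a free parameter, which is small if the reflection symmetry of the scalar is weakly broken.
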